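\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newenvironment{proofclaim}
	{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\medskip}

\begin{document}

\title{\textbf{The Gr\"{o}tzsch Theorem for Graphs with Crossings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	By the Gr\"{o}tzsch Theorem, three colors suffice for planar graphs without triangles.
	Solving a problem of Havel, Dvo\v{r}\'{a}k, Kr\'{a}\v{l}, and Thomas proved that triangles may be allowed if they are far apart.
	In this paper, we solve the corresponding problem for crossings:
	a graph drawn in the plane is $3$-colorable whenever its triangles and crossings are pairwise sufficiently far apart.
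	The main step is to show that a triangle-free planar graph stays $3$-colorable after adding two edges,
	provided that the ends of one of them have no common neighbor.
	In particular, every triangle-free graph that can be made planar by deleting two edges is $3$-colorable.
	Here two edges cannot be replaced by three, and distant crossings cannot be replaced by distant pairs of crossings.
\end{abstract}

\section{Introduction}

A {\em $k$-coloring} of a graph gives each vertex one of $k$ colors so that the ends of every edge differ.
Planar graphs are $4$-colorable~\cite{AppHak77}, and Gr\"{o}tzsch~\cite{Gro59} proved that the triangle-free ones are $3$-colorable.
His theorem has two hypotheses, and one may ask how much either of them can be relaxed.

For triangles, the answer is largely known.
Three triangles can be placed arbitrarily~\cite{Aks74,Gru63}.
Havel~\cite{Hav69} asked whether any number of them can be allowed if they are far apart,
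and this was confirmed by Dvo\v{r}\'{a}k, Kr\'{a}\v{l}, and Thomas.
\begin{theorem}[\cite{DKT5}]
	\label{thm:havel}
	There is a constant $d$ such that every planar graph whose triangles are pairwise at distance at least $d$ is $3$-colorable.
\end{theorem}

Planarity can be relaxed in the same two ways, by allowing few crossings or distant crossings.
Both are well studied for five colors.
Oporowski and Zhao~\cite{OpoZha09} proved that $K_6$-free graphs with at most three crossings are $5$-colorable.
Kr\'{a}\v{l} and Stacho~\cite{KraSta10} proved Albertson's conjecture~\cite{Alb08} that graphs with independent crossings are $5$-colorable,
and Dvo\v{r}\'{a}k, Lidick\'{y}, and Mohar~\cite{DvoLidMoh17} showed that graphs with distant crossings are $5$-choosable.

For three colors, less is known.
Aksenov~\cite{Aks77} and Jensen and Thomassen~\cite{JenTho00} proved that one edge can be added to a triangle-free planar graph,
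which covers the case of one crossing.
La, Lu\v{z}ar, and \v{S}torgel strengthened this as follows.
\begin{theorem}[\cite{LaLuzSto22}]
	\label{thm:one_edge}
	A graph obtained by adding an edge to a planar graph with at most one triangle is $3$-colorable.
\end{theorem}
A second edge cannot be added in general:
the graphs of Thomas and Walls~\cite{ThoWal04}, built from long chains of separating $4$-cycles,
are $4$-chromatic and become planar and triangle-free after deleting two edges.

The authors of~\cite{DKT5} raise the question of which other distant anomalies can take the place of triangles in Theorem~\ref{thm:havel}.
They treat several kinds in graphs without separating $4$-cycles, and one of these can simulate a crossing (see Lemma~\ref{lem:5face}).
However, as they point out, the Thomas--Walls chains make this restriction on $4$-cycles necessary for that kind of anomaly.
To our knowledge, the question for crossings has remained open.

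\bigskip
In this paper, we answer it in the affirmative, with no restriction on $4$-cycles.
When measuring distances, we identify a crossing with the set of endvertices of its two edges.
\begin{theorem}
	\label{thm:main}
	There is a constant $d$ with the following property.
	If a graph $G$ is drawn in the plane so that any two members of the set of its triangles and crossings are at distance at least $d$,
	then $G$ is $3$-colorable.
\end{theorem}

Single crossings cannot be replaced by pairs of crossings, even in triangle-free graphs.
To see this, we combine a gadget of Davies (see~\cite{MooSmi23}) with a Thomas--Walls chain.
Let $J(u,v)$ consist of vertices $u$ and $v$, their common neighbors $w_1,w_2,w_3$, a $5$-cycle $z_1\dots z_5$,
and the edges $w_1z_1$, $w_1z_3$, $w_2z_2$, $w_2z_4$, and $w_3z_5$.
Every $3$-coloring gives $u$ and $v$ the same color, since otherwise only two colors remain for the $5$-cycle.
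Drawing $z_1z_2z_3z_4$ in the face $uw_1vw_2$ and $z_5$ in the face $uw_1vw_3$, we get two crossings, and the face $uw_2vw_3$ stays empty.
Now, given a face with two vertices $u$ and $v$ that must have the same color, insert in it a new neighbor $r$ of $v$.
We may then add two common neighbors of $u$ and $r$, which again must have the same color, and repeat;
or we may add a copy of $J(u,r)$ and stop.
The final graph is triangle-free and not $3$-colorable, and its four crossings form two pairs that are as far apart as we wish.

The main new ingredient of the proof is a theorem on two added edges, which may cross any number of other edges.
\begin{theorem}
	\label{thm:two_edges}
	Let $G$ be a triangle-free planar graph and let $a$ and $b$ be distinct vertices with no common neighbor.
	Then $G+ab+cd$ is $3$-colorable for any two distinct vertices $c$ and $d$.
\end{theorem}

\begin{corollary}
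	\label{cor:skew}
	If a triangle-free graph $H$ can be made planar by deleting two edges, then $H$ is $3$-colorable.
\end{corollary}
\begin{proof}
	The ends of an edge of $H$ have no common neighbor, so Theorem~\ref{thm:two_edges} applies.
\end{proof}

The number of edges is best possible.
The Gr\"{o}tzsch graph consists of a cycle $v_1\dots v_5$, vertices $u_i$ adjacent to $v_{i-1}$ and $v_{i+1}$, and a vertex $z$ adjacent to all $u_i$.
It is triangle-free and $4$-chromatic, and it becomes planar after deleting $zu_2$, $zu_4$, and $u_5v_1$.

To pass through separating $4$-cycles, we use the following precoloring extension result.
\begin{theorem}
	\label{thm:4face}
	Let $G$ be a triangle-free plane graph and let $a$ and $b$ be distinct vertices with no common neighbor.
	Then every $3$-coloring of a facial $4$-cycle of $G$ extends to a $3$-coloring of $G+ab$.
\end{theorem}

This fails for $5$-faces.
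Color a cycle $bv_1v_2v_3v_4$ with $3,1,2,1,2$, in this order.
Inside it, add $m$ adjacent to $v_1$ and $v_4$, then $r$ adjacent to $m$ and $v_2$, $p$ adjacent to $m$ and $v_3$, and $a$ adjacent to $p$ and $r$.
The vertex $a$ is forced to take the color of $b$.

\section{Preliminaries}

This section fixes the notation and collects the tools that we need.

Graphs are finite and simple; parallel edges arising from an identification are merged.
We regard drawings as drawings on the sphere, in which only two edges meet at a crossing and their four ends are distinct.
A cycle in a plane graph is {\em separating} if both open disks that it bounds contain a vertex.
A {\em $k$-path} is a path with $k$ edges.
A graph is {\em $4$-critical} if it is not $3$-colorable but all its proper subgraphs are.
Counterexamples are always chosen to minimize the number of vertices plus the number of edges.

We set $\rho(G)=5|V(G)|-3|E(G)|$.
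Let $G$ be a triangle-free plane graph that has a cycle and no isolated vertices.
Then its faces have length at least $4$, and those of length $4$ are bounded by cycles.
If there are $f_4$ of the latter, Euler's Formula gives
\begin{equation}
	\label{eq:euler}
	\rho(G)\ge 10-f_4\,.
\end{equation}
We compare this with two bounds for critical graphs.
The first is due to Kostochka and Yancey, and the second is a special case of the main theorem of Moore and Smith-Roberge.
By $W_5$ we denote the wheel on six vertices; note that $\rho(W_5)=0$.
\begin{theorem}[\cite{KosYan14,MooSmi23}]
	\label{thm:density}
	Every $4$-critical graph $H$ satisfies $\rho(H)\le 2$.
	If $H$ does not contain two vertex-disjoint triangles and is neither $K_4$ nor $W_5$, then $\rho(H)\le -1$.
\end{theorem}

The next result is due to Aksenov; we quote it in the form of~\cite[Lemma~2.1]{DKT5}.
\begin{theorem}[\cite{Aks74}]
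	\label{thm:aksenov}
	Let $G$ be a plane graph with at most one triangle and let $C$ be a facial cycle of length at most $5$.
	If $C$ has length $5$, assume that it shares no edge with a triangle.
	Then every $3$-coloring of $C$ extends to $G$.
\end{theorem}

A {\em diagonal} of a $4$-face is a pair of its opposite vertices, and to {\em fold} it means to identify them.
A diagonal is {\em closed} if its vertices are joined by a $3$-path.
We use the following standard fact, proved for instance in~\cite{BKLY14}.
\begin{lemma}
	\label{lem:fold}
	A $4$-face of a triangle-free plane graph has at most one closed diagonal.
\end{lemma}

We also need two theorems of Dvo\v{r}\'{a}k, Kr\'{a}\v{l}, and Thomas.
For a proper subgraph $Z$ of $P$, the graph $P$ is {\em $Z$-critical} if, for every proper subgraph $P'$ of $P$ containing $Z$,
some $3$-coloring of $Z$ extends to $P'$ but not to $P$.
\begin{theorem}[{\cite{DKT4}, see~\cite[Theorem~2.2]{DKT5}}]
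	\label{thm:faces}
	There is a constant $\eta\ge 1$ with the following property.
	If $P$ is a $Z$-critical plane graph and $Z$ contains all triangles and all separating $4$-cycles of $P$,
	then the faces of $P$ of length at least $5$ have total length at most $\eta|V(Z)|$.
\end{theorem}

\begin{theorem}[{a special case of~\cite[Theorem~1.3]{DKT5}}]
	\label{thm:anomaly}
	There is a constant $d_0\ge 2$ with the following property.
	Let $G$ be a triangle-free plane graph without separating $4$-cycles, let $C$ be a $5$-cycle,
	and let $v$ be a vertex of degree at most $4$ at distance at least $d_0$ from $C$.
	Then every $3$-coloring of $C$ extends to a $3$-coloring of $G$ in which all neighbors of $v$ have the same color.
\end{theorem}

Finally, take the colors to be the residues modulo $3$, so that along each edge the color changes by $+1$ or $-1$.
The {\em winding} of a directed cycle is the integer sum of these changes.
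It is divisible by $3$; hence it is $0$ for a $4$-cycle and $\pm3$ for a $5$-cycle.
Exchanging two colors changes its sign.
The following lemma is a simple version of an extension result from~\cite{DKT5}.
\begin{lemma}
	\label{lem:grid}
	Let $N\ge k+3$.
	In the Cartesian product of a directed $k$-cycle and an $N$-path,
	any $3$-coloring of the two end cycles with equal windings extends to the whole graph.
\end{lemma}
\begin{proof}
	Let $w$ be the common winding.
	Lift the two colorings to functions $h,h'\colon\mathbb{Z}\to\mathbb{Z}$ that change by $\pm1$ in each step and by $w$ in $k$ steps.
	Adding a multiple of $3$ to $h'$, we may assume that $h'(0)-h(0)$ has the parity of $N$ and absolute value at most $3$.
	As $h'-h$ has period $k$, we get $|h'-h|\le k+3\le N$.
	For $0\le j\le N$, let $\varepsilon_j\in\{0,1\}$ have the parity of $N-j$, and let $g(i,j)$ be the median of
	$$
		h(i)-j\,,\qquad h(i)+j\,,\qquad h'(i)+\varepsilon_j\,.
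	$$
	These three numbers have equal parity, and each changes by $\pm1$ when $i$ or $j$ changes by $1$.
	Hence $g$ also changes by $\pm1$.
	Moreover, $g(i+k,j)=g(i,j)+w$, $g(i,0)=h(i)$, and $g(i,N)=h'(i)$.
	So $g$ modulo $3$ is the required coloring.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:two_edges}, and~\ref{thm:4face}}

We begin with Theorems~\ref{thm:two_edges} and~\ref{thm:4face}.
As in~\cite{BKLY14,KosYan14,LaLuzSto22}, we fold $4$-faces until~\eqref{eq:euler} contradicts a density bound.
The new difficulty is that a fold may give $a$ and $b$ a common neighbor, so we first describe the faces where this cannot be avoided.

Let $G$ be a triangle-free plane graph and let $a$ and $b$ be vertices at distance at least $3$.
A diagonal is {\em short} if there are paths from $a$ to one of its vertices and from $b$ to the other, of total length $2$.
It is {\em safe} if it is neither closed nor short.
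Folding a safe diagonal gives a triangle-free plane graph in which $a$ and $b$ are distinct and have no common neighbor.
A $4$-face is {\em blocked} if one of its diagonals is short and the other is closed.

Let $F=pmqm'$ be a blocked face, with an $i$-path from $a$ to $p$, a $(2-i)$-path from $b$ to $q$, and a $3$-path $mxym'$.
We call $mxym'$ a {\em barrier} of $F$.
We call $F$ an {\em $a$-face}, a {\em middle face}, or a {\em $b$-face} if $i$ is $0$, $1$, or $2$, respectively.
The barrier splits the rest of the sphere into open disks $A(F)$ and $B(F)$, bounded by the chordless cycles $pmxym'$ and $qmxym'$.
The {\em $a$-side} of $F$ consists of $p$ and the vertices in $A(F)$, and the {\em $b$-side} consists of $q$ and the vertices in $B(F)$.
No edge joins the two sides.

The path from $a$ to $p$ lies on the $a$-side.
Indeed, it avoids $m$ and $m'$, as otherwise $a$ and $b$ would be at distance at most $2$.
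Since $p$ is not adjacent to $x$ or $y$, it could meet $\{x,y\}$ only if $i=2$ and $a\in\{x,y\}$;
but then $a$ has a common neighbor with $b=q$.
Likewise, the path from $b$ to $q$ lies on the $b$-side.

\begin{lemma}
	\label{lem:blocked}
	In the above setting, the following hold.
	\begin{itemize}
		\item[$(a)$] Every $4$-face is blocked or has a safe diagonal.
		\item[$(b)$] There are at most one $a$-face, at most one $b$-face, and at most two middle faces.
		\item[$(c)$] If there are two middle faces, then they can be written as $F=pmqm'$ and $F'=rnxn'$,
			with barriers $mxym'$ and $npy'n'$, where $ap,ar,bq,bx\in E(G)$.
			Moreover, $a$ has no neighbor on the first barrier and $b$ has no neighbor on the second.
	\end{itemize}
\end{lemma}
\begin{proof}
	By Lemma~\ref{lem:fold}, for $(a)$ it suffices to show that a face $v_1v_2v_3v_4$ cannot have two short diagonals.
	Otherwise, we may assume that $a$ is joined to $v_1$ and $v_2$ by paths of lengths $i$ and $j$,
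	and $b$ is joined to $v_3$ and $v_4$ by paths of lengths $2-i$ and $2-j$.
	If $|i-j|=1$, then $a$ and $b$ have a common neighbor, and if $i+j=2$, then $G$ has a triangle.
	In the remaining cases, $v_1=v_2$ or $v_3=v_4$.

	Next, let $F=amqm'$ and $F'=anq'n'$ be distinct $a$-faces with barriers $mxym'$ and $nx'y'n'$, and let $qwb$ be a $2$-path.
	Since $F$ contains $a$, it lies in $A(F')$, so $qwb$ meets the barrier of $F'$.
	As $q$ and $w$ are not adjacent to $a$, we may assume that $x'\in\{q,w\}$.
	Thus $n$ has neighbors on both sides of $F$, one of them being $a$, and so $n\in\{m,m'\}$.
	As $nqw$ is not a triangle, $x'=q$.
	The vertex $y'$ is adjacent to $q$ but not to $a$, so it is on the $b$-side of $F$.
	Hence also $n'\in\{m,m'\}$, and $qy'n'$ is a triangle, a contradiction.
	The argument for $b$-faces is symmetric.

	Now let $F=pmqm'$ and $F'=rnsn'$ be distinct middle faces with barriers $mxym'$ and $nx'y'n'$, where $ap,ar,bq,bs\in E(G)$.
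	Neither $a$ nor $b$ is adjacent to $m$ or $m'$, and therefore
	\begin{equation}
		\label{eq:middle}
		s\in\{x,y\}\ \text{ if } F'\subseteq A(F)\,,\qquad r\in\{x,y\}\ \text{ if } F'\subseteq B(F)\,.
	\end{equation}
	By symmetry, assume that $F'\subseteq A(F)$ and $s=x$.
	Applying~\eqref{eq:middle} with the roles of the faces exchanged, we may also assume that $x'\in\{p,q\}$.
	If $x'=p$, we have the labeling in $(c)$.
	Suppose that $x'=q$.
	Then $n$ is a common neighbor of $q$ and $x$ on the barrier of $F$, so $n=m$.
	The neighbor $y'$ of $q$ is either $m'$ or on the $b$-side of $F$; in the latter case, $n'$ is on the barrier of $F$, and so $n'=y$.
	In both cases, $n'$ is adjacent to $m'$.
	Choosing $mxn'm'$ and $mpm'n'$ as the barriers, we again obtain the labeling in $(c)$.

	Clearly, $b$ is not adjacent to $p$, nor to the neighbors $n$ and $n'$ of $x$.
	The neighbor $y'$ of $p$ is on the $a$-side of $F$ or in $\{m,m'\}$, so $b$ is not adjacent to $y'$ either.
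	The configuration is symmetric under exchanging $(a,p,q,m,m',y)$ with $(b,x,r,n,n',y')$, and $(c)$ follows.

	Finally, suppose that there is a third middle face, whose short diagonal consists of a neighbor $p''$ of $a$ and a neighbor $q''$ of $b$.
	By~\eqref{eq:middle}, one of $p''$ and $q''$ is in $\{x,y\}$.
	By $(c)$, it is $q''$, and since $bxy$ is not a triangle, $q''=x$.
	Symmetrically, $p''=p$.
	The path $pm'yx$ shows that both diagonals of this face are closed, contrary to Lemma~\ref{lem:fold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two_edges}]
	Let a plane graph $G$ be a minimal counterexample and let $H=G+ab+cd$.
	By Theorem~\ref{thm:one_edge}, $ab$ and $cd$ are distinct non-edges of $G$, and together with the minimality this theorem shows that $H$ is $4$-critical.
	Call $a$, $b$, $c$, and $d$ {\em terminals}; all other vertices have degree at least $3$ in $G$.
	If a cycle of length at most $5$ bounds an open disk with no terminal, then this disk is a face.
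	Otherwise, we could delete the vertices in it, color the rest by the minimality, and apply Theorem~\ref{thm:aksenov}.

	Every triangle of $H$ contains the edge $cd$.
	Neither $K_4$ nor $W_5$ has such an edge, so $\rho(H)\le-1$ by Theorem~\ref{thm:density}.
	Since $\rho(H)=\rho(G)-6$, inequality~\eqref{eq:euler} shows that $G$ has at least five $4$-faces.

	By the minimality, no diagonal other than $\{c,d\}$ is safe.
	Thus every $4$-face is blocked or is a {\em $cd$-face}, i.e., has $\{c,d\}$ as a diagonal.
	We distinguish two cases.

	\medskip\noindent
	{\bf Case 1:} \textit{There are at least two $cd$-faces.}\quad
	Let $cudw$ and $cu'dw'$ be any two of them.
	Draw a closed curve through $c$, $d$, and these two faces, and choose the labels so that $u$ and $u'$ are on the same side of it.
	A $3$-path from $u$ to $w$ would pass through $c$ or $d$ and give a triangle.
	So $\{u,w\}$ is short, and similarly, $\{u',w'\}$ is short.
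	The paths witnessing this avoid $c$ and $d$, because $a$ and $b$ are at distance at least $3$.
	Hence the curve separates $a$ from $b$; say that $a$ is on the side of $u$ and $u'$.
	This cannot hold for each pair among three $cd$-faces, so there are exactly two.

	Suppose that $a\notin\{u,u'\}$ and $b\notin\{w,w'\}$.
	Then $u\neq u'$, and $a$ is adjacent to both.
	The cycles $aucu'$ and $audu'$ bound disks without terminals, which are therefore faces.
	So all neighbors of $u$ are adjacent to $u'$, and the diagonal $\{u,u'\}$ is not closed.
	It is not short either, as $b$ is at distance at least $2$ from $u$ and $u'$.
	Thus it is safe, a contradiction.

	By symmetry, we may assume that $a=u$.
	Then also $u'=a$, since otherwise $cadu'$ bounds a third $cd$-face.
	So $a$ has degree $2$ in $G$, every $a$-face is a $cd$-face, and both $w$ and $w'$ are joined to $b$ by $2$-paths.
	As $G$ has at least five $4$-faces, there are two middle faces.
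	We label them as in Lemma~\ref{lem:blocked}$(c)$, so that $\{p,r\}=\{c,d\}$.
	The path $par$ splits $A(F')$ into two disks, and one of the $cd$-faces, say $cadw$, lies in the disk bounded by $apy'n'r$.
	This cycle has no chord, so $w$ is in the open disk.
	The $2$-path from $w$ to $b$ now gives a neighbor of $b$ on the barrier of $F'$, a contradiction.

	\medskip\noindent
	{\bf Case 2:} \textit{There is at most one $cd$-face.}\quad
	By Lemma~\ref{lem:blocked}$(b)$, there are four blocked faces and one $cd$-face $\alpha$, which is not blocked.
	Label the two middle faces as in Lemma~\ref{lem:blocked}$(c)$.

	\begin{claim}
		\label{cl:cap}
		If $\alpha\not\subseteq B(F)$, then the diagonal of $\alpha$ other than $\{c,d\}$ is $\{x,m'\}$.
	\end{claim}
	\begin{proofclaim}
		The only terminal in $B(F)$ is $b$, so the path $qbx$ splits $B(F)$ into two faces, $qmxb$ and $qbxym'$.
		Hence $N_G(b)=\{q,x\}$, $N_G(q)=\{b,m,m'\}$, and neither $b$ nor $q$ is on $\alpha$.
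		Let $G_0=G-\{b,q\}$.
		A $3$-coloring of $G_0+cd$ in which $x$ and $m'$ differ extends to $H$: give $q$ the color of $x$, and then color $b$.
		So $G_0+xm'+cd$ is not $3$-colorable.
		As $G_0+xm'$ is planar, Theorem~\ref{thm:one_edge} implies that $\{c,d\}\ne\{x,m'\}$
		and that $x$ and $m'$ have a common neighbor $z\neq y$ in $G_0$.

		Let $\Delta$ be the open disk bounded by $xym'z$ that does not contain $F$.
		The edges $ap$ and $bq$ are disjoint from this cycle, so $a$ and $b$ are outside the closure of $\Delta$.
		All edges at $y$ other than $yx$ and $ym'$ lie in $\Delta$.
		If $\Delta$ is a face, then $y$ has degree $2$; hence $y\in\{c,d\}$ and $\alpha=\Delta$, as required.

		Otherwise, $\Delta$ contains $c$ or $d$, and so it contains $\alpha$.
		By Theorem~\ref{thm:one_edge}, $G_0+cd$ has a $3$-coloring $\varphi$, and we know that $\varphi(x)=\varphi(m')$.
		Let $G_1$ be obtained from $G$ by deleting the vertices in $\Delta$.
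		By the minimality, $G_1+ab+yz$ has a $3$-coloring, and in it $x$ and $m'$ also have the same color.
		Since $y$ has degree $2$ in $G_1+ab$, we can recolor $y$ and permute the colors
		to get a $3$-coloring of $G_1+ab$ that agrees with $\varphi$ on $xym'z$.
		Using $\varphi$ in $\Delta$, we obtain a $3$-coloring of $H$, a contradiction.
	\end{proofclaim}

	Both $q$ and $x$ are on the $b$-side of $F'$, so the cycle $qmxym'$ avoids $A(F')$.
	Since $a$ lies in $A(F')$ but not in $B(F)$, these two disks are disjoint.
	By symmetry, we may assume that $\alpha\not\subseteq B(F)$.
	By Claim~\ref{cl:cap}, $\alpha$ contains $x$, and thus $\alpha\not\subseteq A(F')$.
	The symmetric form of Claim~\ref{cl:cap} now gives $\{p,n'\}=\{x,m'\}$.
	This is impossible, because $p\notin\{x,m'\}$.
\end{proof}

We continue with the extension from a $4$-face.
\begin{proof}[Proof of Theorem~\ref{thm:4face}]
	Let $C=v_1v_2v_3v_4$ be the precolored face.
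	If three colors are used, say $v_2$ and $v_4$ differ, then we apply Theorem~\ref{thm:two_edges} with $cd=v_2v_4$ and permute the colors.
	So let $G$ be a minimal counterexample in which $C$ is colored with two colors.
	By Theorem~\ref{thm:aksenov}, $ab\notin E(G)$.
	As before, an open disk bounded by a cycle of length at most $5$ is a face unless it contains $a$, $b$, or the face $C$,
	and the vertices outside $V(C)\cup\{a,b\}$ have degree at least $3$.
	No vertex outside $C$ has two neighbors on $C$, since one of the two edges could be deleted.
	Hence no other $4$-face shares a diagonal with $C$, and by the minimality all other $4$-faces are blocked.

	Let $H$ be obtained from $G+ab$ by identifying $v_1$ with $v_3$ into $u_1$, and $v_2$ with $v_4$ into $u_2$.
	Then $H$ is not $3$-colorable.
	The edge $ab$ does not become parallel to another edge, as otherwise Theorem~\ref{thm:aksenov} would give the extension.
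	So $H$ has two fewer vertices and two fewer edges than $G$.
	By the minimality and Theorem~\ref{thm:aksenov}, deleting any edge other than $u_1u_2$ makes $H$ $3$-colorable.
	Moreover, $H-u_1u_2$ has no isolated vertex: if, say, $u_2$ were isolated,
	we could color $G+ab+v_2v_4$ by Theorem~\ref{thm:two_edges} and then recolor $v_4$.
	Therefore one of $H$ and $H-u_1u_2$ is $4$-critical; call it $H^*$.
	By~\eqref{eq:euler},
	\begin{equation}
		\label{eq:rooted}
		\rho(H^*)\ge\rho(G)-4\ge 6-f_4\,.
	\end{equation}

	By Lemma~\ref{lem:blocked}, $f_4\le5$, so $\rho(H^*)\ge1$.
	Also $H^*\neq K_4$, since at most one vertex is adjacent to both $u_1$ and $u_2$.
	By Theorem~\ref{thm:density}, $H^*$ has two disjoint triangles.
	As $G+ab$ is triangle-free, they come from disjoint $3$-paths in $G+ab$ joining $v_1$ to $v_3$ and $v_2$ to $v_4$.
	By Lemma~\ref{lem:fold}, exactly one of these paths uses $ab$, which means that $C$ is blocked as well.
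	Now~\eqref{eq:rooted} and $\rho(H^*)\le2$ show that there are four blocked faces.

	Label the middle faces as in Lemma~\ref{lem:blocked}$(c)$.
	By symmetry, we may assume that $C$ is $F'$ or the $a$-face; in particular, $C$ contains $a$ or $r$ and lies in $A(F)$.
	As in Claim~\ref{cl:cap}, the disk $B(F)$ consists of the faces $qmxb$ and $qbxym'$.
	Suppose that $x$ and $m'$ have a common neighbor $z\ne y$.
	The paths $par$ and $qb$ avoid the cycle $xym'z$, so the disk bounded by it that does not contain $F$ contains none of $a$, $b$, and $C$.
	Hence this disk is a face, and $y$ is a vertex of degree $2$ outside $V(C)\cup\{a,b\}$, a contradiction.

	Thus the plane graph $G-\{b,q\}+xm'$ has only one triangle, and by Theorem~\ref{thm:aksenov} the coloring of $C$ extends to it.
	Giving $q$ the color of $x$ and then coloring $b$, we obtain a $3$-coloring of $G+ab$, a contradiction.
\end{proof}

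Although Theorem~\ref{thm:4face} fails for $5$-faces, the following weaker statement is enough for us.
The constant $d_0$ is the one from Theorem~\ref{thm:anomaly}.
\begin{lemma}
	\label{lem:5face}
	Let $G$ be a triangle-free graph drawn with exactly one crossing, and let $C$ be a facial $5$-cycle at distance at least $d_0$ from the crossing.
	Then every $3$-coloring of $C$ extends to $G$.
\end{lemma}
\begin{proof}
	Let $G$ be a minimal counterexample, regard $C$ as the outer face, and let $v_1v_3$ and $v_2v_4$ be the crossing edges.
	A {\em corner path} is a new path from $v_i$ to $v_{i+1}$ (indices modulo $4$), drawn without crossings along these two edges.
	Its length is $3$ if $v_iv_{i+1}\in E(G)$, and $2$ otherwise.
	Adding it creates no triangle, and every $3$-coloring of $G$ extends to it.

	Let $Q$ be a $4$-cycle of uncrossed edges, either in $G$ or in $G$ with one corner path added.
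	If the crossing is inside $Q$, we color the part outside $Q$ by Theorem~\ref{thm:aksenov}, and then the part inside by Theorem~\ref{thm:4face}.
	If the crossing is outside $Q$ and some vertices are inside, we color the outside by the minimality and the inside by Theorem~\ref{thm:aksenov}.
	So neither the crossing nor any vertex is inside $Q$.

	As $v_1v_2v_3$ is not a triangle, we may assume that $v_1v_2\notin E(G)$.
	Delete the crossing edges, place a vertex $v$ at the crossing, and join it to $v_1$ and $v_2$ by edges and to $v_3$ and $v_4$ by $2$-paths.
	The resulting plane graph is triangle-free.
	Each of its $4$-cycles through $v$ runs along a corner path, so by the previous paragraph it has no separating $4$-cycle.
	By Theorem~\ref{thm:anomaly}, the coloring of $C$ extends so that all neighbors of $v$ get the same color.
	Then $v_1$ and $v_2$ have this color while $v_3$ and $v_4$ do not, so we have a $3$-coloring of $G$, a contradiction.
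\end{proof}

It remains to pass from one crossing to many.
Here we follow the strategy of~\cite{DKT5}, namely to find a long cylindrical grid and cut the graph along it, and we give all the details.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
	With $\eta$ and $d_0$ from Theorems~\ref{thm:faces} and~\ref{thm:anomaly}, set
	$$
		K=\lfloor23\eta\rfloor+1\,,\quad L=K(K+6)\,,\quad d_1=d_0+2\,,\quad R=d_1+6+K(L+1)\,,
	$$
	and $d=2R+3$.
	Let $G$ be drawn so that every edge is crossed at most once and no crossed edge is in a triangle.
	Let $P$ be the plane graph obtained by placing a vertex at each crossing and subdividing once each of the four edges at this vertex.
	We call this vertex the {\em root} of the crossing, and in each triangle we choose one vertex as its root.
	The pair $(G,C)$ is {\em admissible} if the roots of distinct triangles and crossings are at distance at least $d$ in $P$, and $C$ is
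	the empty graph, a facial $4$-cycle of $P$, or a facial $5$-cycle of $P$ at distance at least $d_1$ from all roots.
	We prove that for every admissible pair, each $3$-coloring of $C$ extends to $G$.
	The theorem follows by taking $C$ empty.

	Let $(G,C)$ be a minimal counterexample, and let $t$ be the number of roots.
	Then $P$ is connected.
	By Theorems~\ref{thm:one_edge}, \ref{thm:4face}, and~\ref{thm:aksenov} and Lemma~\ref{lem:5face}, we have $t\ge2$.
	The graph $P$ has no separating $4$-cycle, and no separating $5$-cycle at distance at least $d_1$ from all roots.
	Indeed, such a cycle consists of uncrossed edges of $G$, and by the minimality we could color one of its sides after the other, starting with the side of $C$.

	Let $Z\subseteq P$ be the union of $C$, the triangles, and the $9$-vertex subdivided stars replacing the crossings.
	Vertices outside $Z$ have degree at least $3$.
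	A proper subgraph $P'$ of $P$ containing $Z$ corresponds to a proper subgraph of $G$, to which the coloring of $C$ extends.
	This coloring extends to the subdivided stars, and so to $P'$.
	Its restriction to $Z$ does not extend to $P$, since that would give a $3$-coloring of $G$.
	Thus $P$ is $Z$-critical, and by Theorem~\ref{thm:faces} its faces of length at least $5$ have total length at most
	$$
		\eta(9t+5)\le23\eta(t-1)\,.
	$$

	The balls of radius $R$ around the roots are disjoint, and at most one of them meets $C$.
	So there is a root $r$ whose ball avoids $C$ and contains at most $K-1$ incidences between vertices and faces of length at least $5$.
	Counting also the possible triangle at $r$, at most $K$ odd faces meet this ball.
	Define the {\em level} of a vertex as its distance from $r$ in $P$.
	By the choice of $R$, there is a set $I$ of $L$ consecutive integers between $d_1+4$ and $R-2$
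	such that every vertex with level in $I$ is incident only with $4$-faces.

	We will twice use the following observation.
	Suppose that some vertices of the same level $\ell$, where $d_1\le\ell\le R$, are identified or joined to a new vertex.
	Then no distance from $r$ decreases, and all other roots are at distance more than $d/2$ from these vertices.
	Hence the distance conditions in the definition of an admissible pair are preserved.

	\begin{claim}
		\label{cl:tight}
		If a face has a vertex with level in $I$, then the levels on it are $s,s,s+1,s+1$ in cyclic order, for some $s$.
	\end{claim}
	\begin{proofclaim}
		Otherwise, the face can be written as $upvq$ with $u$ and $v$ on the same level.
		None of its vertices is in $Z$.
		If there were a $3$-path $uxyv$, then the $5$-cycle $uxyvp$ would separate $q$ from a third neighbor of $p$
		and be at distance at least $d_1$ from all roots.
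		So folding $\{u,v\}$ creates no triangle and gives a smaller admissible pair, whose coloring yields a coloring of $G$.
	\end{proofclaim}

	Call an edge {\em horizontal} if its ends have the same level.
	By Claim~\ref{cl:tight}, horizontal and non-horizontal edges alternate around every vertex with level in $I$;
	in particular, such a vertex has at least two horizontal edges.
	For $s\in I$, let $P_s$ be the subgraph induced by the vertices of level at most $s$.
	A {\em hole} of $P_s$ is a face of $P_s$ that contains a vertex of $P$.
	Holes exist because $t\ge2$.

	\begin{claim}
		\label{cl:hole}
		Every hole $U$ of $P_s$ is bounded by a cycle of length at most $K$ whose vertices have level $s$,
		and each vertex of this cycle has exactly one edge in $U$.
	\end{claim}
	\begin{proofclaim}
		Some edge enters $U$ from a vertex $u$, which must have level $s$.
		The two edges next to it around $u$ are horizontal, so they are consecutive on the boundary of $U$.
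		If $uv$ is one of them, then by Claim~\ref{cl:tight} the face of $P$ in $U$ along $uv$ gives an edge entering $U$ from $v$.
		Continuing in this way, we see that the whole boundary has level $s$ and that each angle of $U$ contains exactly one edge.
		No vertex of level $s$ is a cut vertex of $P_s$, so the boundary is a cycle.

		Take a breadth-first search tree of $P_s$ from $r$.
		The remaining edges form a spanning tree $T$ of the dual of $P_s$, which we root at $U$.
		Every horizontal edge belongs to $T$ and has an odd fundamental cycle, so the subtree of $T$ below it contains an odd face of $P_s$.
		In fact, this subtree contains an odd face of $P$.
		This is clear if it contains no hole; otherwise, take a deepest hole in it and pass to the subtree below one of the edges to its children.
		The subtrees below the edges of $U$ are disjoint, so $U$ has at most $K$ edges.
	\end{proofclaim}

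	Let $s,s+1\in I$ and let $U$ be a hole of $P_s$ of length $k$.
	By Claim~\ref{cl:hole}, $U$ contains at most $k$ vertices of level $s+1$.
	Each has at least two horizontal edges, so they span a cycle.
	By Claim~\ref{cl:tight}, the disk in $U$ bounded by this cycle contains a vertex of level $s+2$.
	Hence $U$ contains a hole $U'$ of $P_{s+1}$, of length at most $k$.
	If the length is exactly $k$, then the edges entering $U$ have distinct ends, and the region between the two boundaries is a ring of $k$ faces of length $4$.

	We thus get $L$ nested holes with non-increasing lengths, and $K+6$ consecutive ones have the same length $k$, where $4\le k\le K$.
	Their boundaries $Q_0,\dots,Q_{K+5}$, with the edges between them, form the Cartesian product of a $k$-cycle and a path.
	Deleting $Q_2,\dots,Q_{K+3}$ splits $G$ into two parts, in which the induced cycles $Q_1$ and $Q_{K+4}$ bound faces.
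	Into each of these two faces, insert a vertex adjacent to $\lfloor k/2\rfloor$ pairwise non-adjacent vertices of the cycle.
	This divides the face into $4$-faces and, if $k$ is odd, one $5$-face.

	Both parts are smaller than $G$.
	By the observation above, the part containing $C$ is admissible with $C$, and the other part is admissible with the empty graph.
	Color them by the minimality.
	The windings of $Q_1$ and $Q_{K+4}$ are $0$ if $k$ is even, and $\pm3$ if $k$ is odd.
	Exchanging two colors in the second part if necessary, we make them equal.
	By Lemma~\ref{lem:grid}, the coloring extends to the deleted cycles, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that distant crossings are as harmless as distant triangles.
We do not know whether this analogy also covers the theorem on three triangles.
By Corollary~\ref{cor:skew} and the example following Theorem~\ref{thm:main},
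the least crossing number of a triangle-free graph that is not $3$-colorable is $3$ or $4$.
\begin{problem}
	Is every triangle-free graph with crossing number $3$ $3$-colorable?
\end{problem}

Our value of $d$ depends on the constants in Theorems~\ref{thm:faces} and~\ref{thm:anomaly} and is very large.
\begin{problem}
	Determine the least $d$ such that every triangle-free graph drawn with crossings pairwise at distance at least $d$ is $3$-colorable.
\end{problem}

For similar arguments with more colors, one would like an analogue of Theorem~\ref{thm:density}.
Moore and Smith-Roberge~\cite{MooSmi23} conjectured that a $k$-critical graph on $n$ vertices with no $K_{k-1}$ has at least
$$
	\frac{(k+1)(k-2)n+k(k-3)}{2(k-1)}
$$
edges.
We note that this is false for $k=8$.
Catlin's graph~\cite{Cat79}, obtained from a $5$-cycle by blowing up each vertex into a triangle, has $15$ vertices, $60$ edges, and no $K_7$.
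It has independence number $2$, so it is not $7$-colorable, while after deleting any vertex the rest splits into seven non-adjacent pairs.
It therefore has a spanning $8$-critical subgraph, for which the conjectured bound is $850/14>60$.

\begin{thebibliography}{99}

\bibitem{Aks74}
V.~A. Aksenov.
On the extension of the $3$-coloring of planar graphs (in Russian).
{\em Diskret. Analiz}, 26:3--19, 1974.

\bibitem{Aks77}
V.~A. Aksenov.
Chromatically connected vertices in planar graphs (in Russian).
{\em Diskret. Analiz}, 31:5--16, 1977.

\bibitem{Alb08}
M.~O. Albertson.
Chromatic number, independence ratio, and crossing number.
{\em Ars Math. Contemp.}, 1:1--6, 2008.

\bibitem{AppHak77}
K.~Appel and W.~Haken.
Every planar map is four colorable, Parts I and II (Part II with J.~Koch).
{\em Illinois J. Math.}, 21:429--567, 1977.

\bibitem{BKLY14}
O.~V. Borodin, A.~V. Kostochka, B.~Lidick\'{y}, and M.~Yancey.
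Short proofs of coloring theorems on planar graphs.
{\em European J. Combin.}, 36:314--321, 2014.

\bibitem{Cat79}
P.~A. Catlin.
Haj\'{o}s' graph-coloring conjecture: variations and counterexamples.
{\em J. Combin. Theory Ser. B}, 26:268--274, 1979.

\bibitem{DKT4}
Z.~Dvo\v{r}\'{a}k, D.~Kr\'{a}\v{l}, and R.~Thomas.
Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of $4$-critical graphs.
{\em J. Combin. Theory Ser. B}, 150, 2021.

\bibitem{DKT5}
Z.~Dvo\v{r}\'{a}k, D.~Kr\'{a}\v{l}, and R.~Thomas.
Three-coloring triangle-free graphs on surfaces V. Coloring planar graphs with distant anomalies.
{\em J. Combin. Theory Ser. B}, 150, 2021. arXiv:0911.0885.

\bibitem{DvoLidMoh17}
Z.~Dvo\v{r}\'{a}k, B.~Lidick\'{y}, and B.~Mohar.
$5$-choosability of graphs with crossings far apart.
{\em J. Combin. Theory Ser. B}, 123:54--96, 2017.

\bibitem{Gro59}
H.~Gr\"{o}tzsch.
Ein Dreifarbensatz f\"{u}r dreikreisfreie Netze auf der Kugel.
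{\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 8:109--120, 1959.

\bibitem{Gru63}
B.~Gr\"{u}nbaum.
Gr\"{o}tzsch's theorem on $3$-colorings.
{\em Michigan Math. J.}, 10:303--310, 1963.

\bibitem{Hav69}
I.~Havel.
On a conjecture of B.~Gr\"{u}nbaum.
{\em J. Combin. Theory}, 7:184--186, 1969.

\bibitem{JenTho00}
T.~R. Jensen and C.~Thomassen.
The color space of a graph.
{\em J. Graph Theory}, 34:234--245, 2000.

\bibitem{KosYan14}
A.~V. Kostochka and M.~Yancey.
Ore's conjecture for $k=4$ and Gr\"{o}tzsch's theorem.
{\em Combinatorica}, 34:323--329, 2014.

\bibitem{KraSta10}
D.~Kr\'{a}\v{l} and L.~Stacho.
Coloring plane graphs with independent crossings.
{\em J. Graph Theory}, 64:184--205, 2010.

\bibitem{LaLuzSto22}
H.~La, B.~Lu\v{z}ar, and K.~\v{S}torgel.
Further extensions of the Gr\"{o}tzsch Theorem.
{\em Discrete Math.}, 345, 2022. arXiv:2110.01862.

\bibitem{MooSmi23}
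B.~Moore and E.~Smith-Roberge.
A density bound for triangle-free $4$-critical graphs.
{\em J. Graph Theory}, 103, 2023. arXiv:2012.01503.

\bibitem{OpoZha09}
B.~Oporowski and D.~Zhao.
Coloring graphs with crossings.
{\em Discrete Math.}, 309:2948--2951, 2009.

\bibitem{ThoWal04}
R.~Thomas and B.~Walls.
Three-coloring Klein bottle graphs of girth five.
{\em J. Combin. Theory Ser. B}, 92:115--135, 2004.

\end{thebibliography}

\end{document}
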